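\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}

\title{Tree decompositions and rigidity in the maximum norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A placement of a graph in $\ell_\infty^d$ colours each edge by the coordinate in which its length is attained. It is minimally rigid exactly when the colour classes are spanning trees. Clinch and Kitson proved that every decomposition of a multigraph into two spanning trees arises in this way, and asked whether the same holds for simple graphs and $d\ge3$ trees. We show that the answer is no for every $d\ge 3$, and that for $d\ge512$ it is no for every graph with at least one edge. For $d\ge5$ we give a multigraph that is a union of $d$ spanning trees and has no realizable decomposition at all. In the positive direction, we prove that a complete bipartite graph is rigid in $\ell_\infty^d$ if and only if it contains $d$ edge-disjoint spanning trees.
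\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

A basic problem in rigidity theory is to decide which graphs have an infinitesimally rigid placement in a given normed space. For the maximum norm on $\R^d$ the problem is combinatorial. Each edge of a general placement is longest in a single coordinate, called its \emph{colour}, and the placement is infinitesimally rigid if and only if every colour class is connected and spanning \cite{KP,Kitson}. A rigid graph therefore contains $d$ edge-disjoint spanning trees.

If the edges could be given directions independently of each other, this condition would also be sufficient: the resulting matrix represents the union of $d$ copies of the graphic matroid \cite{Whiteley}. In a framework, however, the edge vectors are differences of points, and so they satisfy linear relations. The issue is how much of the matroid union survives these relations.

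In the plane all of it does. Kitson and Power \cite{KP} showed that the minimally rigid graphs in $\ell^2_\infty$ are the edge-disjoint unions of two spanning trees. Clinch and Kitson \cite{CK} strengthened this in two ways: the two trees may be prescribed, and the graph may have parallel edges. They went on to ask the following.

\begin{question}[{\cite[\S6]{CK}}]\label{q:prescribed}
Let $G$ be a simple graph that is the edge-disjoint union of spanning trees $T_1,\dots,T_d$, where $d\ge3$. Does $G$ have a placement in $\ell_\infty^d$ whose colour classes are $T_1,\dots,T_d$?
\end{question}

As they observed, a positive answer would imply one to the next question.

\begin{question}\label{q:rigid}
Is every simple graph with $d$ edge-disjoint spanning trees rigid in $\ell_\infty^d$?
\end{question}

The answer to Question~\ref{q:rigid} is yes for complete graphs \cite[Proposition 3.12]{Dewar}. See \cite{DKN} for the corresponding problem in $\ell_q^d$ with $q$ finite.

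\subsection{Results}

We settle Question~\ref{q:prescribed} in every dimension. Call a decomposition into spanning trees \emph{realizable} if its trees are the colour classes of a placement.

\begin{thmA}\label{thm:A}
The answer to Question~\ref{q:prescribed} is negative for every $d\ge3$. More precisely:
\begin{enumerate}
\item The complete graph $K_{2d}$ has a non-realizable decomposition into $d$ spanning trees.
\item Let $G$ be any simple graph on $n\ge2$ vertices that is the edge-disjoint union of $d$ spanning trees, and let $k\le d$ be a power of $2$. The proportion of the decompositions of $G$ that are realizable is at most
\[
(256/k)^{k(n-1)/2}.
\]
In particular, if $d\ge512$ then every such $G$ has a non-realizable decomposition.
\end{enumerate}
\end{thmA}

The examples in (1) are as small as possible, since a simple graph with $n\ge 2$ vertices and $d(n-1)$ edges has $n\ge2d$.

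One might hope to recover the planar theorem by leaving the choice of trees free. For multigraphs this fails too. Realizability in the presence of parallel edges is made precise in Definition~\ref{def:realizable}.

\begin{thmA}\label{thm:B}
For every $d\ge5$ there is a multigraph on $d+2$ vertices that is the edge-disjoint union of $d$ spanning trees and has no realizable decomposition.
\end{thmA}

Both strengthenings in \cite{CK} thus break down in high dimension, each on its own. We do not decide Question~\ref{q:rigid} in general. We do answer it for complete bipartite graphs, where the analogous edge count is known to be insufficient in Euclidean space \cite{BR}.

\begin{thmA}\label{thm:C}
Let $d\ge2$ and $m,n\ge1$. The following are equivalent:
\begin{enumerate}
\item $K_{m,n}$ is rigid in $\ell_\infty^d$;
\item $K_{m,n}$ contains $d$ edge-disjoint spanning trees;
\item $mn\ge d(m+n-1)$.
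\end{enumerate}
\end{thmA}

Several of our arguments adapt ideas from tropical linear algebra. The proof of Theorem~\ref{thm:A} uses analogues of two facts about the trees in a triangulation of a product of two simplices: alternating cycles are forbidden, and a tree is determined by its degrees \cite{AB}, \cite[\S12]{Postnikov}. The proof of Theorem~\ref{thm:C} uses the diagonal matching field of Sturmfels and Zelevinsky \cite{SZ}, the basic example of a valuated transversal matroid \cite{FR}. We prove the versions that we need. The only results used without proof are the two classical theorems on matroids stated in \S\ref{sec:union}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes notation for frameworks and recalls matroid union. Section~\ref{sec:prescribed} treats prescribed decompositions and proves Theorem~\ref{thm:A}. Section~\ref{sec:multi} constructs the multigraphs of Theorem~\ref{thm:B}, and Section~\ref{sec:bipartite} constructs the placements of Theorem~\ref{thm:C}.

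\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Frameworks in the maximum norm}

All graphs and multigraphs are finite and loopless. We write $[d]=\{1,\dots,d\}$ and $\|x\|=\max_i|x_i|$ for $x\in\R^d$. A \emph{placement} of $G=(V,E)$ is a map $p=(p_1,\dots,p_d)\colon V\to\R^d$ that sends adjacent vertices to distinct points. The set of \emph{colours} of a pair $u,v\in V$ is
\[
\kappa_p(uv)=\{\,i\in[d] : |p_i(u)-p_i(v)|=\|p(u)-p(v)\|\,\}.
\]

Suppose that $G$ is simple. The placement $p$ is \emph{well-positioned} if every edge has exactly one colour. The edge lengths are then differentiable at $p$. We say that $p$ is \emph{infinitesimally rigid} if the translations are the only velocities $\xi\colon V\to\R^d$ that preserve all edge lengths to first order. The graph $G$ is \emph{rigid in $\ell_\infty^d$} if it has such a placement.

\begin{lemma}[\cite{KP,Kitson}]\label{lem:connected}
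A well-positioned placement is infinitesimally rigid if and only if, for each $i\in[d]$, the edges of colour $i$ form a connected graph on $V$.
\end{lemma}

\begin{proof}
If $uv$ has colour $i$, then the derivative of its length along $\xi$ is $\pm(\xi_i(u)-\xi_i(v))$. So $\xi$ preserves all lengths to first order exactly when each $\xi_i$ is constant on the components of colour $i$.
\end{proof}

\subsection{Realizable decompositions}

A \emph{$d$-decomposition} of a multigraph is an ordered partition $(T_1,\dots,T_d)$ of its edges into spanning trees. Parallel edges necessarily lie in different trees.

\begin{definition}\label{def:realizable}
A placement $p$ in $\R^d$ \emph{realizes} $(T_1,\dots,T_d)$ if, for all adjacent vertices $u$ and $v$,
\[
\kappa_p(uv)=\{\,i\in[d]: T_i\text{ contains an edge joining $u$ and $v$}\,\}.
\]
A decomposition is \emph{realizable} if some placement realizes it.
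\end{definition}

For a simple graph, this says that $p$ is well-positioned with colour classes $T_1,\dots,T_d$. Note that replacing a coordinate $p_i$ by $-p_i$ changes no colours.

\begin{remark}
The condition would be vacuous if we only required the containment $\supseteq$. Indeed, that is achieved by taking each $p_i\colon V\to\{0,1\}$ to be a proper $2$-colouring of $T_i$.
\end{remark}

\subsection{Matroid union and multiple exchange}\label{sec:union}

By the matroid union theorem (see \cite{Oxley}), the edge sets of a graph $G$ that are unions of $k$ forests are the independent sets of a matroid $M_k(G)$. If $G$ contains $k$ edge-disjoint spanning trees, then the bases of $M_k(G)$ are precisely the unions of $k$ edge-disjoint spanning trees.

\begin{theorem}[Greene \cite{Greene}]\label{thm:Greene}
Let $B$ and $B'$ be bases of a matroid, and let $X\subset B$. There is a subset $Y\subset B'$ such that $(B\setminus X)\cup Y$ and $(B'\setminus Y)\cup X$ are both bases.
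\end{theorem}

\section{Prescribed decompositions}\label{sec:prescribed}

In this section all graphs are simple.

\subsection{Triangles and alternating squares}

Suppose that $p$ realizes $(T_1,\dots,T_d)$. Call a vertex $v$ \emph{$i$-high} if $p_i(v)>p_i(u)$ for every neighbour $u$ of $v$ in $T_i$. Call it \emph{$i$-low} if all of the opposite inequalities hold.

\begin{lemma}\label{lem:highlow}
If $G$ is complete, then one class of the bipartition of $T_i$ consists of $i$-high vertices and the other consists of $i$-low vertices.
\end{lemma}

\begin{proof}
The two ends of an edge of $T_i$ have different $i$th coordinates. Hence a vertex $v$ that is neither $i$-high nor $i$-low has neighbours $u,w$ in $T_i$ with $p_i(u)<p_i(v)<p_i(w)$. Then
\[
p_i(w)-p_i(u)=\|p(w)-p(v)\|+\|p(v)-p(u)\|\ge\|p(w)-p(u)\|,
\]
so the edge $uw$ has colour $i$. This gives a triangle in $T_i$, which is impossible. Every vertex is therefore $i$-high or $i$-low, and the two types alternate along $T_i$.
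\end{proof}

\begin{lemma}\label{lem:square}
Let $(T_1,\dots,T_d)$ be a decomposition of a complete graph, and let $i\ne j$. Suppose that there are vertices $v_1,\dots,v_4$ with
\[
v_1v_2,\ v_3v_4\in T_i\qquad\text{and}\qquad v_2v_3,\ v_4v_1\in T_j,
\]
such that $v_1$ and $v_3$ are at even distance in both $T_i$ and $T_j$. Then the decomposition is not realizable.
\end{lemma}

\begin{proof}
Suppose that $p$ realizes it. By Lemma~\ref{lem:highlow}, after changing the signs of $p_i$ and $p_j$ if necessary, $v_1$ and $v_3$ are both $i$-high and $j$-high. Put $\varphi=p_i-p_j$. Since $v_1v_2$ has only the colour $i$,
\[
p_i(v_1)-p_i(v_2)=\|p(v_1)-p(v_2)\|>p_j(v_1)-p_j(v_2).
\]
That is, $\varphi(v_1)>\varphi(v_2)$. Likewise $\varphi(v_3)>\varphi(v_4)$. The same argument for the two edges of colour $j$ gives $\varphi(v_3)<\varphi(v_2)$ and $\varphi(v_1)<\varphi(v_4)$. Altogether
\[
\varphi(v_1)>\varphi(v_2)>\varphi(v_3)>\varphi(v_4)>\varphi(v_1),
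\]
a contradiction.
\end{proof}

\begin{example}\label{ex:K6}
The fifteen edges of $K_6$ are partitioned by
\[
T_1=\{12,15,35,34,16\},\qquad T_2=\{14,46,26,23,25\},\qquad T_3=\{13,36,56,45,24\}.
\]
All three are spanning trees: $T_1$ is the path $2,1,5,3,4$ with the pendant edge $16$, $T_2$ is the path $1,4,6,2,3$ with the pendant edge $25$, and $T_3$ is the path $1,3,6,5,4,2$. We have $12,34\in T_1$ and $23,41\in T_2$. The vertices $1$ and $3$ are at distance $2$ in $T_1$ and at distance $4$ in $T_2$. By Lemma~\ref{lem:square}, this decomposition is not realizable.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
We show by induction on $d\ge3$ that $K_{2d}$ has a $d$-decomposition satisfying the hypothesis of Lemma~\ref{lem:square}. The base case is Example~\ref{ex:K6}.

Given such a decomposition of $K_{2d}$, label the vertices $a_1,\dots,a_d,b_1,\dots,b_d$ in any way, and add two vertices $x$ and $y$. For each $i\in[d]$, add the pendant edges $xa_i$ and $yb_i$ to $T_i$. The remaining edges of $K_{2d+2}$ form the spanning tree
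\[
T_{d+1}=\{xy\}\cup\{xb_i,\ ya_i: i\in[d]\}.
\]
Adding pendant edges does not change distances between old vertices, so the hypothesis of Lemma~\ref{lem:square} still holds.
\end{proof}

\subsection{Counting decompositions}

We next compare the number of realizable decompositions with the total number.

\begin{proposition}\label{prop:upper}
A graph on $n\ge2$ vertices has at most $16^{k(n-1)}$ realizable $k$-decompositions.
\end{proposition}

\begin{proof}
For each realizable decomposition, choose a placement $p$ realizing it, and orient each edge of $T_i$ in the direction of increasing $p_i$. To an edge $e\in T_i$ oriented from $u$ to $v$, associate the linear form
\[
\lambda_e(q)=q_i(v)-q_i(u)
\]
on the space of maps $q\colon V\to\R^k$. The sum $\lambda=\sum_e\lambda_e$ is determined by the indegree and outdegree vectors of the $k$ oriented trees.

We claim that $\lambda$ determines the decomposition. Suppose that a second decomposition gives forms $\lambda'_e$ with the same sum. For every edge $e=uv$ we have
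\[
\lambda'_e(p)\le\|p(u)-p(v)\|=\lambda_e(p).
\]
The two sides have the same sum over $e$, so equality holds for every $e$. As $p$ is well-positioned, $\lambda'_e$ and $\lambda_e$ involve the same coordinate. Thus the two decompositions agree.

The indegree vector of an oriented spanning tree consists of $n$ non-negative integers with sum $n-1$. There are $\binom{2n-2}{n-1}\le4^{n-1}$ such vectors. The same holds for outdegrees, so there are at most $4^{2k(n-1)}$ possibilities for $\lambda$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $k$ be a power of $2$. If a graph on $n$ vertices has a $k$-decomposition, then it has at least $k^{k(n-1)/2}$ of them.
\end{proposition}

\begin{proof}
The case $k=1$ is trivial. Assume the statement for $k$, and let $G$ have a $2k$-decomposition. Then $E=B\sqcup B'$ for two bases $B,B'$ of $M_k(G)$. For each $X\subset B$, Theorem~\ref{thm:Greene} gives an ordered partition of $E$ into two bases, the second of which meets $B$ in $X$. This yields $2^{k(n-1)}$ different ordered partitions. Decomposing the two parts separately, we obtain at least
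\[
2^{k(n-1)}\cdot\bigl(k^{k(n-1)/2}\bigr)^2=(2k)^{k(n-1)}
\]
different $2k$-decompositions of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Group the $d$-decompositions of $G$ into classes according to their last $d-k$ trees. It suffices to prove the bound within each class. The members of a class correspond bijectively to the $k$-decompositions of the graph $H$ obtained by deleting those trees.

If $p$ realizes $(T_1,\dots,T_d)$, then $(p_1,\dots,p_k)$ realizes the decomposition $(T_1,\dots,T_k)$ of $H$. By Propositions~\ref{prop:upper} and~\ref{prop:lower}, the proportion of realizable members of the class is therefore at most
\[
\frac{16^{k(n-1)}}{k^{k(n-1)/2}}=(256/k)^{k(n-1)/2}.
\]
For the final assertion, take $k=512$.
\end{proof}

\section{A multigraph with no realizable decomposition}\label{sec:multi}

\subsection{Paths of length two}

Consider two points $s,t\in\R^d$, and write $D_i=|s_i-t_i|$. A single edge between them can only have a colour for which $D_i$ is largest. The following lemma gives a similar restriction for a path made of two bundles of parallel edges.

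\begin{lemma}\label{lem:path}
Let $x\in\R^d\setminus\{s,t\}$, and let $A$ and $B$ be the sets of colours of the pairs $xs$ and $xt$. Suppose that $A\cap B=\{i\}$. Then one of the following holds:
\begin{enumerate}
\item $D_i>D_j$ for every $j\ne i$;
\item $D_j>D_i$ for at least $\min(|A|,|B|)-1$ values of $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha=\|x-s\|$ and $\beta=\|x-t\|$. By symmetry we may assume that $\alpha\ge\beta$. We have $|x_i-s_i|=\alpha$ and $|x_i-t_i|=\beta$, so $D_i$ equals $\alpha+\beta$ or $\alpha-\beta$.

Suppose that $D_i=\alpha+\beta$. Any $j\ne i$ lies outside $A\cap B$, and so
\[
D_j\le|x_j-s_j|+|x_j-t_j|<\alpha+\beta.
\]
This is (1). Suppose instead that $D_i=\alpha-\beta$. Any $j\in A\setminus\{i\}$ lies outside $B$, and so
\[
D_j\ge|x_j-s_j|-|x_j-t_j|>\alpha-\beta.
\]
This gives (2).
\end{proof}

\subsection{The construction}

For $d\ge5$, let $\Theta_d$ be the multigraph with vertices $s,t,x_1,\dots,x_d$, in which each $x_h$ is joined to $s$ by $3$ edges and to $t$ by $d-2$ edges. There are no other edges. For instance, $\Theta_5$ is $K_{2,5}$ with every edge tripled. Theorem~\ref{thm:B} follows from the next statement.

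\begin{proposition}
The multigraph $\Theta_d$ has a $d$-decomposition, but it has no realizable one.
\end{proposition}

\begin{proof}
For each $h$, give $T_h$ one edge $sx_h$ and one edge $x_ht$. Give the other $d-1$ edges at $x_h$ to the other $d-1$ trees, one each. Then $T_h$ consists of the path $s,x_h,t$ and one pendant edge at each remaining vertex. This is a $d$-decomposition.

Now suppose that a placement $p$ realizes some $d$-decomposition $(T_1,\dots,T_d)$, and put $D_i=|p_i(s)-p_i(t)|$. After permuting the coordinates and the trees together, we may assume that
\[
D_1\ge D_2\ge\dots\ge D_d.
\]
The path from $s$ to $t$ in $T_2$ has the form $s,x,t$ for some $x=x_h$. The vertex $x$ has degree $d+1$ and meets all $d$ trees, so it is a leaf of every tree other than $T_2$. Hence the sets $A=\kappa_p(xs)$ and $B=\kappa_p(xt)$ satisfy
\[
A\cap B=\{2\},\qquad |A|=3,\qquad |B|=d-2\ge3.
\]
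By Lemma~\ref{lem:path}, either $D_2>D_1$, or $D_j>D_2$ for at least two values of $j$. Both contradict the ordering.
\end{proof}

\begin{remark}
The proof relies on parallel edges having equal lengths. If $s$ and $t$ are replaced by rigid subgraphs so as to obtain a simple graph, these equalities are lost. The argument therefore does not decide Question~\ref{q:rigid}. We also do not know whether Theorem~\ref{thm:B} holds for $d=3$ or $d=4$.
\end{remark}

\section{Complete bipartite graphs}\label{sec:bipartite}

In Theorem~\ref{thm:C}, (1) implies (2) by Lemma~\ref{lem:connected}, and (2) implies (3) by counting edges. For the rest of this section we assume (3), which is equivalent to
\[
(m-d)(n-d)\ge d(d-1).
\]
The two factors cannot both be negative, since their product would then be at most $(d-1)^2$. After exchanging the two sides if necessary, we may therefore write
\[
m=d+a,\qquad n=d+b,\qquad 1\le a\le b,\qquad ab\ge d(d-1).
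\]
Call the vertices on the first side $u_1,\dots,u_d,z_1,\dots,z_a$.

We will use $d$ vertices of the second side to connect each $u_i$ to all of the $z_k$ in colour $i$. This leaves $d(d-1)$ connections to be made, namely $u_j$ to $u_i$ in colour $i$ for each $j\ne i$. They will be shared out among the other $b$ vertices.

\subsection{Dividing the connections into blocks}

List the ordered pairs of distinct elements of $[d]$ in $d$ consecutive \emph{rows}, the $i$th being
\[
(i,i+1),\ (i,i+2),\ \dots,\ (i,i+d-1),
\]
with second entries read modulo $d$. If $a\ge d-1$, let the \emph{blocks} be the rows. If $a\le d-2$, form the blocks by cutting the whole list into consecutive pieces of length $a$, the last of which may be shorter. For a block $P$, let $I_P$ be its set of first entries and $J_P$ its set of second entries.

\begin{lemma}\label{lem:blocks}
There are at most $b$ blocks, and they have the following properties.
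\begin{enumerate}
\item In each block $P$ the second entries are distinct, $|J_P|\le a$, and $I_P\cap J_P=\emptyset$.
\item There are numbers $\eta_{ij}\in(-1,1)$, for $i,j\in[d]$, such that $\eta_{ij}>\eta_{i'j}$ whenever $(i,j)\in P$ and $i'\in I_P\setminus\{i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a\ge d-1$ there are $d$ blocks. In this case $b\ge d$: this follows from $ab\ge d(d-1)$ when $a=d-1$, and from $b\ge a$ when $a\ge d$. Property (1) is clear, and (2) is vacuous.

If $a\le d-2$ there are $\lceil d(d-1)/a\rceil\le b$ blocks, and each meets at most two rows. Property (1) is clear for a block inside one row. If $P$ meets rows $i$ and $i+1$, then its second entries are
\[
i-r,\ \dots,\ i-1,\quad i+2,\ \dots,\ i+1+r',
\]
where $r+r'\le d-2$. Together with $i$ and $i+1$, these form at most $d$ consecutive integers, so they are distinct modulo $d$. This proves (1).

For (2), put $\eta_{1j}=0$, and for $1\le i<d$ put
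\[
\eta_{i+1,j}=\begin{cases}
\eta_{ij}+1/d&\text{if $(i+1,j)$ lies in a block that also meets row $i$,}\\
\eta_{ij}-1/d&\text{otherwise.}
\end{cases}
\]
Then $|\eta_{ij}|<1$. At most one block $P$ meets both row $i$ and row $i+1$. If $(i+1,j)\in P$, then $\eta_{i+1,j}>\eta_{ij}$. If $(i,j)\in P$, then $(i+1,j)\notin P$ by (1), and so $\eta_{ij}>\eta_{i+1,j}$.
\end{proof}

\subsection{Construction of the placement}

Place the first side by
\begin{equation}\label{eq:base}
p_i(u_j)=10+30\,\delta_{ij}+\eta_{ij},\qquad p_i(z_k)=\frac{ik}{ad},
\end{equation}
where $\delta_{ij}$ is the Kronecker delta. Thus $p_j(u_j)>39$, while $9<p_i(u_j)<11$ for $i\ne j$, and $0<p_i(z_k)\le1$.

Each vertex $w$ of the second side will be specified by a sign vector $\sigma\in\{\pm1\}^d$ and an offset $g\in\R^d$. We put
\[
p_i(w)=-\sigma_i(R+g_i)
\]
for a sufficiently large number $R$, which may depend on $w$. For every vertex $x$ of the first side we then have
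\[
|p_i(x)-p_i(w)|=R+g_i+\sigma_ip_i(x).
\]
So the colours of $xw$ are the indices $i$ that maximize the \emph{score} $g_i+\sigma_ip_i(x)$.

The next lemma provides offsets for the vertices $z_k$. It is a form of the diagonal matching field of \cite{SZ}.

\begin{lemma}\label{lem:diagonal}
Let $J\subset[d]$ satisfy $1\le|J|\le a$. There are numbers $g_j\in(-1,0]$, for $j\in J$, with the following property. For each $k\in[a]$, the quantity $g_j-p_j(z_k)$ is maximized by a unique $j\in J$, and every $j\in J$ is the maximizer for some $k$.
\end{lemma}

\begin{proof}
Write $J=\{j_1>\dots>j_r\}$. Put $g_{j_1}=0$ and
\[
g_{j_{h+1}}=g_{j_h}-\frac{(j_h-j_{h+1})(h+\frac12)}{ad}\qquad(1\le h<r).
\]
Since $h+\frac12<a$ and $j_1-j_r<d$, these numbers lie in $(-1,0]$. Moreover,
\[
\bigl(g_{j_{h+1}}-p_{j_{h+1}}(z_k)\bigr)-\bigl(g_{j_h}-p_{j_h}(z_k)\bigr)=\frac{(j_h-j_{h+1})(k-h-\frac12)}{ad}.
\]
This is positive for $h<k$ and negative for $h\ge k$. The unique maximizer for $z_k$ is therefore $j_{\min(k,r)}$.
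\end{proof}

\begin{proposition}\label{prop:second}
With the first side placed as in \eqref{eq:base}, the following hold.
\begin{enumerate}
\item For each $i\in[d]$, a vertex $w_i$ can be placed so that $u_jw_i$ has colour $j$ for every $j$, and $z_kw_i$ has colour $i$ for every $k$.
\item For each block $P$, a vertex $w_P$ can be placed so that
\begin{enumerate}
\item $u_jw_P$ has colour $j$ for every $j\notin J_P$;
\item $u_jw_P$ has colour $i$ for every $(i,j)\in P$;
\item every $j\in J_P$ is the colour of some edge $z_kw_P$.
\end{enumerate}
\end{enumerate}
In both cases, every edge from the new vertex to the first side has exactly one colour.
\end{proposition}

\begin{proof}
For (1), take all signs positive, $g_i=5$, and all other offsets zero. At $u_j$, colour $j$ scores more than $39$ and the other colours score less than $16$. At $z_k$, colour $i$ scores more than $5$ and the other colours score at most $1$.

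For (2), take $\sigma_j=-1$ for $j\in J_P$, with the offsets given by Lemma~\ref{lem:diagonal}. For the remaining colours take $\sigma_i=1$, with $g_i=-5$ if $i\in I_P$ and $g_i=-10$ otherwise. This makes sense by Lemma~\ref{lem:blocks}(1).

At $u_j$ with $j\notin J_P$, colour $j$ scores more than $29$ and every other colour scores less than $6$. This gives (a).

At $u_j$ with $j\in J_P$, a colour $i\in I_P$ scores $5+\eta_{ij}>4$. A colour in $J_P$ has negative score, and any other colour scores less than $1$. The maximum is therefore attained in $I_P$, and Lemma~\ref{lem:blocks}(2) gives (b).

At $z_k$, the colours in $J_P$ score more than $-2$ and the other colours score at most $-4$. So (c) follows from Lemma~\ref{lem:diagonal}. In all cases the maximizer is unique.
\end{proof}

\subsection{Connectivity of the colour classes}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
It remains to show that (3) implies (1). By Lemma~\ref{lem:blocks}, the $d+b$ vertices of the second side are enough to provide $w_1,\dots,w_d$ and one $w_P$ for each block $P$. Place them as in Proposition~\ref{prop:second}. Give any remaining vertices the same signs and offsets as $w_1$. The resulting placement is well-positioned.

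Fix $i\in[d]$, and let $C$ be the component of colour $i$ that contains $u_i$. By Proposition~\ref{prop:second}(1), $C$ contains $w_1,\dots,w_d$ and the remaining vertices just mentioned. Through $w_i$, it also contains every $z_k$.

Next, $C$ contains each $w_P$. If $i\notin J_P$, then $w_P$ is joined to $u_i$ in colour $i$. If $i\in J_P$, then it is joined to some $z_k$ in colour $i$.

Finally, for $j\ne i$ the pair $(i,j)$ lies in some block $P$. The edge $u_jw_P$ has colour $i$, and so $u_j\in C$.

Thus every colour class is connected and spanning. By Lemma~\ref{lem:connected}, the placement is infinitesimally rigid.
\end{proof}

\end{document}
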